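\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kl}{{\mathcal L}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\gothd}{{\mathfrak d}}
\newcommand{\gothp}{{\mathfrak p}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\isom}{\cong}
\newcommand{\tensor}{\otimes}
\newcommand{\ctensor}{\mathbin{\widehat\otimes}}
\newcommand{\wt}{\widetilde}
\newcommand{\GIT}{/\!\!/}
\newcommand{\sEnd}{{\mathcal E}nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
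\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\LieGl}{Gl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}

\begin{document}
\title[Noncommutative resolutions of moduli spaces]
{Noncommutative resolutions of singular symplectic moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complete local ring of a moduli space of semistable sheaves on a K3 or
abelian surface is shown to have a noncommutative crepant resolution if and
only if it has a commutative one. This holds for every Mukai vector and every
ample divisor, and likewise for quiver varieties. Consequently, the moduli
spaces that have no symplectic resolution by the theorem of Kaledin, Lehn and
Sorger have no noncommutative crepant resolution either, not even formally
locally. Neither statement needs a general ample divisor, as long as stable
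sheaves exist.
\end{abstract}

\subjclass{Primary 14J60; Secondary 14A22, 14D20, 14E15, 16G20}

\maketitle

\section{Introduction}

Can a symplectic singularity that has no symplectic resolution be resolved by a
noncommutative ring? Following Van den Bergh \cite{VdB}, a {\sl noncommutative
crepant resolution} (NCCR) of a normal Gorenstein local ring $R$ is an algebra
$\End_R(L)$, with $L\neq0$ reflexive, that has finite global dimension and is a
maximal Cohen--Macaulay $R$-module. A projective symplectic resolution yields
an NCCR \'etale locally \cite{Kaledin2}. But NCCRs exist in many more cases.
Every symplectic quotient singularity has one, including the $\IQ$-factorial
terminal singularity $\IC^4/\pm1$.

We answer the question for the moduli space $M_v$ of semistable sheaves with
Mukai vector $v$ on a polarised K3 or abelian surface $(X,H)$. Write $v=mv_0$
with $v_0$ primitive. If $\langle v_0,v_0\rangle\geq2$ and $H$ is $v$--general,
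the commutative picture is as follows.

(A) If $m=1$, then $M_v$ is smooth.

(B) If $m=2$ and $\langle v_0,v_0\rangle=2$, then $M_v$ is singular and has a
projective symplectic resolution \cite{OG,LS}.

(C) In the remaining cases Kaledin, Lehn and Sorger \cite{KLS} proved that
$M_v$ is singular and locally factorial, and has no proper symplectic
resolution.

Whatever $H$ is, we say that $v$ {\sl belongs to case} (C) if $m\geq2$,
$\langle v_0,v_0\rangle\geq2$ and $(m,\langle v_0,v_0\rangle)\neq(2,2)$.
Our main result is:\\

\noindent
{\bf Theorem A} --- {\sl Let $v$ and $H$ be arbitrary, and let
$E=\bigoplus_{i=1}^sE_i^{\oplus n_i}$ be a polystable sheaf with Mukai vector
$v$ and pairwise non-isomorphic stable summands $E_i$. Then
$\widehat\ko_{M_v,[E]}$ has a noncommutative crepant resolution if and only if
it has a crepant resolution. If $v$ belongs to case (C) and $[E]$ lies in the
closure of the stable locus, this happens if and only if
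$\gcd(n_1,\ldots,n_s)=1$.}\\

For all other points the numerical criterion is given by Theorem
\ref{thm:quiver}. We deduce the following strengthening of Theorem B of
\cite{KLS}.\\

\noindent
{\bf Theorem B} --- {\sl Let $v$ belong to case (C), and let $H$ be any ample
divisor for which a stable sheaf with Mukai vector $v$ exists. Then there is a
point of $M_v$ whose complete local ring has neither a noncommutative crepant
resolution nor a crepant resolution. In particular, no \'etale cover of $M_v$
carries a noncommutative crepant resolution, and $M_v$ has no proper symplectic
resolution, even by an algebraic space.}\\

Factoriality does not explain these results. For general $H$ it excludes a
projective symplectic resolution over any Zariski neighbourhood of any singular
point (\cite{KLS}, Thm.\ 6.2). The noncommutative analogue of this holds at
some singular points and fails at others:\\

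\noindent
{\bf Theorem C} --- {\sl Let $v$ belong to case (C), let $H$ be $v$--general,
and let $E$ be polystable with $v(E)=v$.
\begin{enumerate}
\item If $E$ is a direct sum of two or more sheaves that all have the same
Mukai vector, then $\ko_{M_v,[E]}$ has no noncommutative crepant resolution.
\item If $E$ is a direct sum of two stable sheaves with different Mukai
vectors, then the singular factorial ring $\ko_{M_v,[E]}$ has one.
\end{enumerate}}
\medskip

The earlier non-existence results for $M_v$ that we know of concern commutative
resolutions. Besides \cite{KLS} there is the work of Choy and Kiem
\cite{ChoyKiem} in rank two. For non-general $H$, Zowislok \cite{Zowislok}
constructed projective symplectic resolutions of the closure of the stable
locus in cases (A) and (B). He excluded them in case (C) if $v_0$ has rank at
most one or $\langle v_0,v_0\rangle$ is large compared to the rank. Bellamy and
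Schedler \cite{BS} determined the quiver varieties that have a projective
symplectic resolution, and excluded proper ones in most of the other cases.

On the noncommutative side, P\u adurariu and Toda \cite{PT} constructed
{\sl twisted} categorical analogues of crepant resolutions of $M_v$ for K3
surfaces. They build on work of \v Spenko and Van den Bergh \cite{SVdB1}, and
their twist is a weight coprime to $m$. Theorem B and Proposition
\ref{prop:twisted} show that for resolutions by algebras neither the twist nor
the coprimality can be avoided. Whether $M_v$ has an untwisted categorical
crepant resolution is asked in \cite{Martinelli}. We exclude those that are
locally given by NCCRs, but we do not settle the question for arbitrary dg
categories.

Our main technical result, Proposition \ref{prop:basis}, is not tied to
symplectic geometry. It says that for a smoothable singularity that is regular
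in codimension $3$, the summands of {\sl any} NCCR form a basis of the
Grothendieck group of the smoothing. Its proof uses Grothendieck's Lefschetz
theory \cite{SGA2}. Related results for complete intersections are due to Dao
\cite{Dao} and \v Cesnavi\v cius \cite{Ces2}, and Grothendieck groups were used
to obstruct noncommutative resolutions in \cite{DITV}. We combine the
proposition with the monodromy of a symplectic leaf. For the role of monodromy
in the commutative problem see Kaplan and Schedler \cite{KS}.

\section{Notation and conventions, plan of the paper}

\subsection{Moduli spaces.}
The surface $X$ is complex and projective. Moduli spaces and quiver varieties
carry their reduced structure, and $M_v^s\subset M_v$ is the stable locus.
Whenever $H$ is called $v$--general, we assume as in \cite{KLS} that
$v_0=(r,c,a)$ has $c\in\NS(X)$, and that either $r>0$, or $r=0$, $c$ is
effective and $a\neq0$. If $\langle v_0,v_0\rangle\geq2$, then $M_v$ is
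irreducible for such $H$, and $M_v^s$ is non-empty (\cite{KLS}, 2.4, 4.4 and
6.1).

\subsection{Resolutions.}
All rings are noetherian $\IC$-algebras, and MCM stands for maximal
Cohen--Macaulay. We say that a finitely generated reflexive module $L$
{\sl gives an NCCR} if $\End(L)$ is an NCCR. A {\sl crepant resolution} of a
normal Gorenstein domain $R$ is a proper birational morphism $W\to\Spec R$ from
a regular algebraic space such that all exceptional divisors have discrepancy
zero. Symplectic resolutions are crepant.

We often use the following theorem of Auslander and Goldman (\cite{AG},
Thm.\ 4.4): a reflexive module over a regular local ring is free if its
endomorphism ring is MCM. A homomorphism of $\IC$-algebras is {\sl regular} if
it is flat with regular fibres.

\begin{lemma}\label{lem:basechange}---
Let $R\to R'$ be a regular, not necessarily local, homomorphism of local rings.
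If a finite $R$-algebra $\Lambda$ is MCM and of finite global dimension, then
so is $\Lambda\tensor R'$ over $R'$. In particular, if $L$ gives an NCCR of
$R$, then $L\tensor R'$ gives an NCCR of $R'$.
\end{lemma}

\begin{proof}
After localising $R$ we may assume that the homomorphism is local. Only the
global dimension needs an argument. Lift a regular system of parameters of the
closed fibre to a sequence $z$ in $R'$. Then $z$ is regular on
$\Lambda\tensor R'$, and $R''=R'/(z)$ is flat over $R$ with a field as closed
fibre. The algebra $(\Lambda/\operatorname{rad}\Lambda)\tensor R''$ is
semisimple, so it is the quotient of $\Lambda\tensor R'$ by its radical. By
flatness it has finite projective dimension over $\Lambda\tensor R''$, hence
over $\Lambda\tensor R'$.
\end{proof}

\subsection{Singularity types.}\label{subsec:types}
Let $z$ be a closed point of a variety $Z$. A complete local ring $R$ is
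{\sl of type} $(Z,z)$ if
$$R\isom\widehat\ko_{Z,z}\ctensor_\IC B$$
for a complete regular local ring $B$, whose residue field may be any extension
of $\IC$. The morphism $\Spec R\to Z$ is then regular. Conversely, let $R$ be
complete and let $\ko_{Z,z}\to R$ be flat and local with regular closed fibre
$B$. As $B$ is formally smooth over $\IC$, the projection $R\to B$ has a
section, so $R$ is of type $(Z,z)$. If a finite group acts compatibly on
$\ko_{Z,z}$ and $R$, the section can be chosen equivariantly, by averaging at
each infinitesimal step.

By a {\sl cone} we mean an affine variety with a $\Gm$-action that contracts it
to a point $0$.

\begin{lemma}\label{lem:cone}---
Let $Z$ be a cone, $z\in Z$ a closed point, and $R$ a ring of type $(Z,0)$.
Then there is a regular homomorphism $R\to R'$ with $R'$ of type $(Z,z)$.
\end{lemma}

\begin{proof}
Form $P=\Spec R\times_Z(\Gm\times Z)$ with respect to the action map. Then $P$
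is smooth over $R$, and the projection to the last factor $Z$ is regular. Let
$k$ be the residue field of $R$. The arc $u\mapsto u\cdot z$ defines a
$k[[u]]$-point of $\Spec R$, hence a $k((u))$-point $(u\cdot z,u,z)$ of $P$
lying over $z$. Take for $R'$ the complete local ring of $P$ at this point.
\end{proof}

\subsection{Quiver varieties.}\label{subsec:quiver}
Let $Q$ be a finite quiver, possibly with loops, with symmetric bilinear form
$(\ ,\ )$. For a dimension vector $\alpha$ put
$p(\alpha)=1-\frac12(\alpha,\alpha)$. The group
$G(\alpha)=\prod\LieGl(\alpha_i)$ acts on the representations of dimension
$\alpha$ of the double of $Q$. Its moment map $\mu$ takes values in the tuples
of matrices of total trace zero. For $\lambda\in\IC^{Q_0}$ and
$\theta\in\IZ^{Q_0}$ with $\lambda\cdot\alpha=\theta\cdot\alpha=0$ let
$$N_\lambda(\alpha)=\mu^{-1}(\lambda)\GIT G(\alpha),\quad
N(\alpha)=N_0(\alpha),\quad
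N^\theta(\alpha)=\mu^{-1}(0)^{\theta\text{-ss}}\GIT G(\alpha).$$
The loci of simple, respectively $\theta$-stable, representations are smooth of
dimension $2p(\alpha)$ or empty. For the quiver with one vertex and $g$ loops
we write
$$N_{g,m}=\Big\{(A_1,B_1,\ldots,A_g,B_g)\in\mathfrak{gl}_m^{2g}\;\Big|\;
\sum_k[A_k,B_k]=0\Big\}\GIT\LieGl(m).$$

Let $\Sigma$ be the set of $\alpha$ for which $\mu^{-1}(0)$ contains a simple
representation. We say that $\alpha\in\Sigma$ {\sl belongs to case} (C) if
$\alpha=m\alpha_0$ with $\alpha_0$ primitive, $m\geq2$ and
$(m,p(\alpha_0))\neq(2,2)$. We use the following results.
\begin{itemize}
\item[(Q1)] The fibre $\mu^{-1}(\lambda)$ contains a simple representation if
and only if $\alpha$ is a positive root and $p(\alpha)>\sum p(\gamma_j)$ for
every decomposition of $\alpha$ into two or more positive roots with
$\lambda\cdot\gamma_j=0$. The fibre is then reduced and irreducible. If
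$\alpha\in\Sigma$, then $\mu$ is flat (\cite{CB1}, Thms.\ 1.1, 1.2). The same
criterion, with $\theta$ in place of $\lambda$, decides whether $\mu^{-1}(0)$
contains a $\theta$-stable representation (\cite{BS}, Thm.\ 1.3).
\item[(Q2)] Every $\alpha$ has a canonical decomposition
$\alpha=\sum k_j\gamma_j$ with distinct $\gamma_j\in\Sigma$, and direct sum
gives $\prod S^{k_j}N(\gamma_j)\isom N(\alpha)$. If $p(\gamma_j)\geq2$, then
$k_j=1$ \cite{CB2}.
\item[(Q3)] The varieties $N(\alpha)$ and $N^\theta(\alpha)$ are irreducible
with symplectic singularities. In particular they are normal and Gorenstein.
Moreover, $N(\alpha)$ has a projective symplectic resolution if and only if no
term $\gamma_j$ of the canonical decomposition belongs to case (C) (\cite{BS},
Thms.\ 1.2, 1.4, 1.5).
\end{itemize}
We also note an elementary inequality. If $e\geq2$ is even and
$m=m_1+\ldots+m_s$ with $s\geq2$ and all $m_i\geq1$, then
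\begin{equation}\label{eq:codim}
2e\sum_{i<j}m_im_j-2(s-1)\geq4\quad\text{unless }e=m=2.
\end{equation}
Indeed, $\sum_{i<j}m_im_j\geq s$ as soon as $m\geq3$.

\subsection{Local description.}\label{subsec:local}
Let $E=\bigoplus E_i^{\oplus n_i}$ be polystable. Its Ext-quiver is a quiver
whose double has $\dim\Ext^1(E_i,E_j)$ arrows from $i$ to $j$. Thus
$(e_i,e_j)=-\langle v(E_i),v(E_j)\rangle$. Put $n=(n_i)$. Then $(M_v,[E])$ and
$(N(n),0)$ have a common \'etale neighbourhood. More precisely, the stack of
semistable sheaves and $[\mu^{-1}(0)/G(n)]$ are isomorphic \'etale locally on
their good moduli spaces (\cite{Davison}, Thm.\ 5.11; the underlying formality
theorem for sheaves is due to \cite{BZ,BMM}). In particular, stabilisers and
stable loci correspond. So do the $\Gm$-gerbes of stable objects over the
stable loci. We denote the Brauer class of any such gerbe by $\beta$.

The same theorem applies at the points of $N^\theta(\alpha)$. For
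$N_\lambda(\alpha)$ we only need the statement about varieties, which is
\cite{CB3}, Cor.\ 4.10. In both cases the local model at $F^{\oplus m}$, with
$F$ stable or simple of dimension $\gamma$, is $N_{p(\gamma),m}$.

\subsection{Strategy.}
In section \ref{sec:deformation} we show that NCCRs extend over certain
one-parameter deformations, and we identify their Grothendieck groups.

Section \ref{sec:monodromy} treats $N_{g,\ell}$ for a prime $\ell$. The
monodromy of a suitable stratum must permute the summands of an NCCR of the
transversal slice. This turns out to be incompatible with its action on the
Grothendieck group.

In section \ref{sec:quiver} a second deformation reduces arbitrary quiver
varieties to this case. Commutative resolutions are excluded there by means of
the class $\beta$. Theorems A, B and C are deduced in section \ref{sec:moduli}.

\section{Deformation of noncommutative resolutions}\label{sec:deformation}

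\subsection{Lifting.}\label{subsec:lifting}
{\sl Set-up:} Let $\wt R$ be a complete local ring and $t$ a non-zero divisor
in its maximal ideal such that $R=\wt R/t$ is a normal Gorenstein domain. Then
so is $\wt R$. Let $U\subset\Spec R$ be an open subset whose complement has
codimension $\geq4$. Let $\wt Y$ be a projective $\wt R$-scheme on which $t$ is
a non-zero divisor, and let $\pi:V\to U$ be its restriction to $U$. We write
$V_n$ for the open subscheme of $\{t^{n+1}=0\}\subset\wt Y$ with underlying
space $V$. We shall use the following fact.
\begin{itemize}
\item[$(*)$] A homomorphism of reflexive $\wt R$-modules is an isomorphism if
it is so at all points of $U$.
\end{itemize}
Indeed, such a map is generically an isomorphism. If it were not an
isomorphism, it would fail to be one along a divisor. That divisor would meet
$\Spec R$ in codimension $\leq1$, and so it would meet $U$.

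\begin{proposition}\label{prop:lifting}---
Let $L$ give an NCCR $\Lambda$ of $R$. Assume that $L|_U$ is MCM, and that
there is a vector bundle $\kl$ on $V$ with $R\pi_*\kl=L|_U$ and, via the
natural map, $R\pi_*\sEnd(\kl)=\Lambda|_U$. Then $\wt R$ has an NCCR
$\wt\Lambda=\End(\wt L)$ with $\wt\Lambda/t\wt\Lambda=\Lambda$.
\end{proposition}

\begin{proof}
1. Since $\Lambda$ is MCM and the complement of $U$ has codimension $\geq4$,
\begin{equation}\label{eq:vanishing}
H^0(V,\sEnd\,\kl)=\Lambda,\qquad H^1(V,\sEnd\,\kl)=H^2(V,\sEnd\,\kl)=0.
\end{equation}
Hence $\kl$ extends to a compatible system of vector bundles $\kl_n$ on $V_n$,
uniquely up to isomorphism, and the sequences
$$0\lra\Lambda\xrightarrow{\;t^n\;}\End(\kl_n)\lra\End(\kl_{n-1})\lra0$$
are exact. The algebra $\wt\Lambda=\varprojlim\End(\kl_n)$ is therefore
$t$-adically complete and without $t$-torsion, and $\wt\Lambda/t=\Lambda$. It
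follows that $\wt\Lambda$ is finite and MCM over $\wt R$. As $t$ is a central
non-zero divisor in its radical, its global dimension exceeds that of $\Lambda$
by one.

2. Let $L_\infty=\varprojlim H^0(\kl_n)$. This module is $t$-adically separated
and has no $t$-torsion, and $L_\infty/t$ embeds into $H^0(\kl)=L$. So it is
finitely generated. We claim that $L_\infty/t=L$ over $U$.

The $R$-module $H^1(V,\kl)=H^1(U,L)$ is supported outside $U$. It is finitely
generated by Grothendieck's finiteness theorem (\cite{SGA2}, Exp.\ VIII),
because $L|_U$ is MCM and the complement of $U$ has codimension $\geq3$. The
connecting maps $\delta_n:H^0(\kl_{n-1})\to H^1(\kl)$, which obstruct lifting
to $\kl_n$, satisfy $\delta_{n+1}(ts)=\delta_n(s)$. Their images thus form an
ascending chain, which is constant for $n\geq c$, say.

Let $n\geq c$ and $s\in H^0(\kl_n)$. There is $s'\in H^0(\kl_{c-1})$ with
$\delta_{n+1}(s)=\delta_c(s')$, and then $s-t^{n+1-c}s'$ lifts to $\kl_{n+1}$.
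When we iterate this, the corrections tend to zero $t$-adically. So every
element of $L$ that lifts to $H^0(\kl_c)$ lifts to $L_\infty$. The cokernel of
$H^0(\kl_c)\to L$ embeds into $H^1(\kl_{c-1})$, which is supported outside $U$.
This proves the claim.

3. Put $\wt L=L_\infty^{\vee\vee}$. The action of $\wt\Lambda$ on $L_\infty$
gives a map $\wt\Lambda\to\End(\wt L)$ of reflexive modules. At a point of
codimension $\leq1$ in $\Spec R$ the module $L$ is free. By step 2, $L_\infty$
is free there too, and our map is an isomorphism modulo $t$, hence an
isomorphism. The proof of $(*)$ uses only these points. Therefore
$\wt\Lambda=\End(\wt L)$.
\end{proof}

\subsection{The Grothendieck group of a smoothing.}\label{subsec:smoothing}
Suppose now that $U$ is regular, and take $\wt Y=\Spec\wt R$. If $L$ gives an
NCCR, then $L|_U$ is locally free by Auslander--Goldman, so the proposition
applies with $\kl=L|_U$. The vanishing in \eqref{eq:vanishing} passes to every
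direct summand $L'$ of $L$. Its formal extension is therefore unique, and steps
2 and 3 attach to $L'$ a reflexive $\wt R$-module $\wt L'$, well defined up to
isomorphism. By uniqueness, $L'\mapsto\wt L'$ commutes with direct sums and
with all automorphisms of $\wt R$ that preserve $U$ and the ideal $(t)$.

The lift can be recognised as follows.
\begin{itemize}
\item[$(**)$] If $P$ is a finitely generated $\wt R$-module that is free at the
points of $U$, and $P|_U\isom L'|_U$, then $\wt L'\isom P^{\vee\vee}$.
\end{itemize}
To see this, use the restrictions of $P$ to the $V_n$ as the formal extension.
At the points of $U$ the map $P\to L'_\infty$ is an isomorphism modulo $t$,
hence an isomorphism. Now apply $(*)$.

\begin{proposition}\label{prop:basis}---
Assume that $U$ and $\wt R[1/t]$ are regular. Let $L$ give an NCCR of $R$, and
let $L_1,\ldots,L_N$ represent the isomorphism classes of its indecomposable
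summands. Then the modules $\wt L_i[1/t]$ are projective, and their classes
form a $\IZ$-basis of $K_0(\wt R[1/t])$.
\end{proposition}

\begin{proof}
By Morita equivalence we may assume that $L=\bigoplus L_i$. The algebras
$\Lambda$ and $\wt\Lambda$ are semiperfect and of finite global dimension. So
their Grothendieck groups $G_0$ of finitely generated modules are free on the
indecomposable projectives. These are $P_i=\Hom(\wt L,\wt L_i)$ for
$\wt\Lambda$, and $P_i/tP_i$ for $\Lambda$. In the localisation sequence
$$G_0(\Lambda)\lra G_0(\wt\Lambda)\lra G_0(\wt\Lambda[1/t])\lra0$$
the first map sends $[P_i/tP_i]$ to $[P_i]-[P_i]=0$. Hence the second map is
bijective. By Auslander--Goldman, $\wt L[1/t]$ is projective. It defines a
Morita equivalence between $\wt\Lambda[1/t]$ and $\wt R[1/t]$ that takes
$P_i[1/t]$ to $\wt L_i[1/t]$.
\end{proof}

\subsection{Singularities in codimension two.}
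For non-general $H$ the moduli space can have Du Val singularities in
codimension two. To apply Proposition \ref{prop:lifting} we must know the NCCRs
along them. Let $\Gamma\subset\mathrm{Sl}(2,\IC)$ be a finite group. Let $S$ be
a regular local ring with a $\Gamma$-action and a regular system of parameters
$x,y,z_1,\ldots,z_r$. Assume that $\Gamma$ acts on $\IC x\oplus\IC y$ by the
given representation, fixes the $z_i$, and acts trivially on the residue field.
Then it acts trivially on $S/(x,y)$.

\begin{lemma}\label{lem:duval}---
If $L$ gives an NCCR of $S^\Gamma$, then $L\isom(S\tensor_\IC\rho)^\Gamma$ for
a representation $\rho$ of $\Gamma$.
\end{lemma}

\begin{proof}
1. As $\Gamma$ acts freely in codimension one, $L=P^\Gamma$ for an equivariant
reflexive $S$-module $P$, and $\End(L)=\End_S(P)^\Gamma$. It suffices to show
that $P$ is free. In dimension two, every reflexive module is a summand of a
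power of any module that gives an NCCR (\cite{IW1}, Prop.\ 4.5). Localising at
the prime $(x,y)$, we see that $P$ has the following properties:
\begin{itemize}
\item[(a)] $\End_S(P)^\Gamma$ is MCM;
\item[(b)] the fibre of $P$ at $(x,y)$ contains every irreducible
representation of $\Gamma$.
\end{itemize}
We show by induction on $r$ that (a) and (b) force $P$ to be free. For $r=0$
this is clear, so let $r\geq1$.

2. By Nakayama's lemma, applied to the isotypic parts of $P/(x,y)P$, property
(b) holds for the fibre at every prime containing $(x,y)$. The module $P$ is
locally free on the punctured spectrum $S^\circ$. At primes containing $(x,y)$
this follows by induction. At the other primes $S$ is \'etale over $S^\Gamma$,
and Auslander--Goldman applies. Property (a) now says that
\begin{equation}\label{eq:duval}
H^i(S^\circ,\sEnd\,P)^\Gamma=0\quad\text{for }1\leq i\leq r.
\end{equation}

3. {\sl Case $r=1$.} Since $P$ has depth $\geq2$, a self-extension of $P$ that
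splits on $S^\circ$ is split. So $\Ext^1_S(P,P)^\Gamma=0$ by \eqref{eq:duval}.
Also, $P$ has projective dimension $\leq1$, whence
$\Ext^1_S(P,P)=\Ext^1_S(P,S)\tensor_SP$. With $k$ the residue field, this
module maps equivariantly onto
$(\Ext^1_S(P,S)\tensor k)\tensor_k(P\tensor k)$. By (b) the latter has non-zero
invariants unless $\Ext^1_S(P,S)=0$. Hence $P$ is free.

4. {\sl Case $r\geq2$.} Put $\bar S=S/z_r$, and let $\bar P$ be the reflexive
hull of $P/z_rP$ over $\bar S$. It satisfies (b). It also satisfies (a), since
\eqref{eq:duval} gives $H^i(\bar S^\circ,\sEnd\,\bar P)^\Gamma=0$ for
$1\leq i\leq r-1$. By induction $\bar P$ is free, and so
$H^1(\bar S^\circ,\bar P)=0$. Thus $z_r$ acts surjectively on $H^1(S^\circ,P)$.
This module has finite length, so it vanishes. It follows that $P/z_rP=\bar P$,
and $P$ is free.
\end{proof}

\section{The monodromy obstruction}\label{sec:monodromy}

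In this section $g\geq2$, $\ell$ is a prime, and $(g,\ell)\neq(2,2)$. We put
$d=2g-2$.

\subsection{The transversal slice.}\label{subsec:slice}
Let $\gothd\subset\mathfrak{gl}_\ell$ be the diagonal matrices and $T$ the
diagonal torus modulo scalars. Let $W$ be the space of tuples
$(A_2,B_2,\ldots,A_g,B_g)$ of matrices with zero diagonal. It is a faithful
symplectic representation of $T$, in which each weight $e_i-e_j$, $i\neq j$,
has multiplicity $d$. Its moment map $\nu$ is the diagonal part of
$\sum_{k\geq2}[A_k,B_k]$. The symmetric group $S_\ell$ acts on the hypertoric
variety
$$Z=\nu^{-1}(0)\GIT T.$$
This is the quiver variety with dimension vector $(1,\ldots,1)\in\Sigma$ for
the graph with $\ell$ vertices and $d$ edges between any two of them. The
points with simple summands of total dimensions $m_1,\ldots,m_s$ form a set of
codimension $2d\sum_{i<j}m_im_j-2(s-1)$. By \eqref{eq:codim}, the complement of
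the simple locus $Z^s$ has codimension $\geq4$.

Let $D\subset\gothd^{2g}$ be the set of diagonal tuples in which $A_1$ has
distinct eigenvalues. Suppose that $A_1$ is diagonal with distinct eigenvalues
and the other matrices are arbitrary. Then the off-diagonal part of the
equation $\sum_{k\geq1}[A_k,B_k]=0$ determines the off-diagonal part of $B_1$
uniquely, and the diagonal part of the equation is $\nu=0$. We obtain an
\'etale $S_\ell$-invariant morphism
\begin{equation}\label{eq:cover}
D\times Z\lra N_{g,\ell}.
\end{equation}
It is an $S_\ell$-torsor over the open set where $A_1$ has distinct
eigenvalues.

\subsection{A standard resolution.}\label{subsec:window}
The characters of $T$ are the vectors $\chi\in\IZ^\ell$ with sum zero. Let
$L_\chi$ be the reflexive hull of the $\IC[Z]$-module
$(\chi\tensor\IC[\nu^{-1}(0)])^T$. For a proper non-empty subset
$I\subset\{1,\ldots,\ell\}$ put $\chi_I=\sum_{i\in I}\chi_i$ and
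$$b_I=(g-1)\,|I|\,(\ell-|I|)\in\IZ.$$
The zonotope spanned by the weights of $W$, scaled by $\frac12$, is defined by
the inequalities $|\chi_I|\leq b_I$. Given a character $\varepsilon$ with all
$\varepsilon_I\neq0$, let $\Omega$ be the set of characters with
$-b_I<\chi_I\leq b_I$ whenever $\varepsilon_I>0$. \v Spenko and Van den Bergh
(\cite{SVdB2}, Thm.\ 1.1), using the tilting bundle of Halpern-Leistner and Sam
\cite{HLS}, show that
$$\End\Big(\bigoplus_{\chi\in\Omega}L_\chi\Big)=
\bigoplus_{\chi,\chi'\in\Omega}
\big((\chi'-\chi)\tensor\IC[\nu^{-1}(0)]\big)^T$$
is an NCCR of $Z$. The terms with $\chi\neq\chi'$ lie in positive degrees. So
the modules $L_\chi$, $\chi\in\Omega$, remain pairwise non-isomorphic over any
ring of type $(Z,0)$.

We choose $\varepsilon=(1-\ell,1,\ldots,1)$, so that $\varepsilon_I>0$ exactly
when $1\notin I$. Because the $b_I$ are integers,
\begin{equation}\label{eq:window}
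\Omega+e_1=\Big\{\psi\in\IZ^\ell\;\Big|\;\sum_i\psi_i=1,\ \
-b_I<\psi_I\leq b_I\text{ for all }I\Big\}.
\end{equation}
This set is invariant under $S_\ell$. An $\ell$-cycle has no fixed point on it,
since the entries of a fixed vector sum to a multiple of $\ell$.

\begin{proposition}\label{prop:key}---
Let $\sigma\in S_\ell$ be an $\ell$-cycle, and let the group it generates act
on a complete regular local ring $B$. Put $R=\widehat\ko_{Z,0}\ctensor B$, with
the diagonal action. Then no module $L$ with $\sigma^*L\isom L$ gives an NCCR
of $R$.
\end{proposition}

\begin{proof}
1. Let $\zeta$ be a primitive $\ell$-th root of unity. Let $\lambda$ be an
eigenvector of $\sigma$ whose entries are $1,\zeta,\ldots,\zeta^{\ell-1}$ in a
suitable order. Consider
$$\wt Z=\{(w,t)\in W\times\IC\;|\;\nu(w)=t\lambda\}\GIT T.$$
It is flat over the $t$-line with central fibre $Z$, and $\sigma$ acts on it,
multiplying $t$ by a root of unity. Since $\ell$ is prime, $\lambda_I\neq0$ for
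every proper non-empty $I$. So all representations with $t\neq0$ are simple.
Over the simple locus of $\wt Z$, which contains $Z^s$ and $\{t\neq0\}$, the
quotient map is a $T$-torsor and $\wt Z$ is smooth.

Put $\wt R=\widehat\ko_{\wt Z,0}\ctensor B$, and let $U\subset\Spec R$ be the
preimage of $Z^s$. The hypotheses of Proposition \ref{prop:basis} hold, and
$\sigma$ acts on the ring $K=K_0(\wt R[1/t])$. Let $x^\chi\in K$ be the class
of the line bundle associated with $\chi$ and the torsor. Then
$x^\chi x^{\chi'}=x^{\chi+\chi'}$ and $\sigma(x^\chi)=x^{\sigma\chi}$. By
Proposition \ref{prop:basis} and $(**)$, applied to the standard resolution,
the elements $x^\chi$ with $\chi\in\Omega$ form a basis of $K$.

2. {\sl The trace of $\sigma$ on $K$ is zero.} Consider the operator
$$\tau(a)=x^{\sigma e_1-e_1}\,\sigma(a).$$
It maps $x^{\psi-e_1}$ to $x^{\sigma\psi-e_1}$. By \eqref{eq:window} it permutes
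the basis without fixed points, so its trace is zero. The kernel $J$ of the
rank homomorphism $K\to\IZ$ is generated by finitely many elements $x^\chi-1$.
These are nilpotent, as for any line bundle on a noetherian affine scheme of
finite dimension. Hence $J$ is nilpotent. The operators $\sigma$ and $\tau$
preserve the powers of $J$ and agree on each $J^i/J^{i+1}$, so they have the
same trace.

3. Suppose that $L$ gives an NCCR and that $\sigma^*L\isom L$. Then $\sigma$
permutes the isomorphism classes of the indecomposable summands of $L$. By
\ref{subsec:smoothing} and Proposition \ref{prop:basis}, it permutes a basis of
$K$. By step 2 it fixes no element of this basis, so all orbits have length
$\ell$. Every invariant element of $K$ is then an integral combination of orbit
sums, and its rank is divisible by $\ell$. But $1\in K$ is invariant and has
rank one.
\end{proof}

Let $R_0=\widehat\ko_{N_{g,\ell},0}\ctensor B_0$ be a ring of type
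$(N_{g,\ell},0)$. The morphism $\gothd^{2g}\to N_{g,\ell}$ is finite, and only
the origin maps to $0$. Hence
$$\Spec R_0\times_{N_{g,\ell}}\gothd^{2g}=
\Spec\big(\widehat\ko_{\gothd^{2g},0}\ctensor B_0\big)$$
is integral. Let $\gothp\in\Spec R_0$ be the image of its generic point. It is
the generic point of the locus of sums of $\ell$ one-dimensional
representations.

\begin{theorem}\label{thm:onevertex}---
The local ring $(R_0)_\gothp$ has no NCCR. Hence $R_0$ has none.
\end{theorem}

\begin{proof}
Let $P\to\Spec R_0$ be the base change of \eqref{eq:cover}. The preimage of
$D\times\{0\}$ in $P$ is a non-empty open part of the integral scheme above. So
its generic point $\xi$ lies over $\gothp$ and is fixed by $S_\ell$. Let
$R=\widehat\ko_{P,\xi}$. The morphism $P\to Z$ is regular and equivariant, and
it maps $\xi$ to $0$. By \ref{subsec:types}, $R$ is equivariantly isomorphic to
a ring $\widehat\ko_{Z,0}\ctensor B$.

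The homomorphism $(R_0)_\gothp\to R$ is regular and $S_\ell$-invariant. If
$L_0$ gave an NCCR of $(R_0)_\gothp$, then $L=L_0\tensor R$ would give an NCCR
of $R$ by Lemma \ref{lem:basechange}, with $\sigma^*L\isom L$. This contradicts
Proposition \ref{prop:key}.
\end{proof}

\section{Resolutions of quiver varieties}\label{sec:quiver}

\subsection{A terminal model.}\label{subsec:terminal}
Let $\alpha=m\alpha_0\in\Sigma$ belong to case (C). Real roots are primitive,
so $\alpha$ is an imaginary root, and hence so is every positive multiple of
$\alpha_0$. The inequality $p(\alpha)>mp(\alpha_0)$ of (Q1) then shows that
$e=-(\alpha_0,\alpha_0)\geq2$.

Choose $\theta\in\IZ^{Q_0}$ such that a vector $0\leq\gamma\leq\alpha$
satisfies $\theta\cdot\gamma=0$ exactly when it is a multiple of $\alpha_0$.
For $k=m_1+\ldots+m_s$ with $s\geq2$ we have
\begin{equation}\label{eq:p}
2p(k\alpha_0)-\sum_i2p(m_i\alpha_0)=2e\sum_{i<j}m_im_j-2(s-1)>0.
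\end{equation}
So by (Q1), in each dimension $k\alpha_0$ with $1\leq k\leq m$, there is a
simple representation in $\mu^{-1}(\theta)$ and a $\theta$-stable one in
$\mu^{-1}(0)$.

Put $N=N(\alpha)$ and $Y=N^\theta(\alpha)$. The projective morphism $Y\to N$ is
an isomorphism over the simple locus. It is crepant, since both varieties have
trivial canonical class. By \eqref{eq:p} and \eqref{eq:codim}, the complement
of the smooth stable locus $Y^s$ has codimension $\geq4$. Hence $Y$ has
terminal singularities \cite{Namikawa}.

\begin{proposition}\label{prop:noNCCR}---
If $\alpha$ belongs to case (C), no ring of type $(N,0)$ has an NCCR.
\end{proposition}

\begin{proof}
1. Suppose that $L$ gives an NCCR of $R=\widehat\ko_{N,0}\ctensor B$. Let
$\wt N$ and $\mathcal Y$ be the affine quotient and the $\theta$-semistable
quotient of $\{(w,t)\;|\;\mu(w)=t\theta\}$ by $G(\alpha)$. By (Q1) they are
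flat over the $t$-line, with central fibres $N$ and $Y$. Put
$$\wt R=\widehat\ko_{\wt N,0}\ctensor B,\qquad
\wt Y=\mathcal Y\times_{\wt N}\Spec\wt R.$$

2. Outside a closed set of codimension $\geq4$, the symplectic variety $N$ is
\'etale locally the product of a smooth variety and a surface $\IC^2/\Gamma$
(\cite{Kaledin1}, Thm.\ 2.3, and Artin approximation). Remove also the image of
$Y\setminus Y^s$, and call the remaining open set $N'$. Over $N'$ the morphism
$Y\to N$ is a projective crepant resolution. \'Etale locally it is the product
of the smooth factor with the minimal resolution of $\IC^2/\Gamma$. Indeed, the
two agree over the generic points of the singular locus and are isomorphic in
codimension one. A relatively ample divisor on $Y$ therefore has positive
degree on all exceptional curves of the product, so it is relatively ample
there too.

Let $U\subset\Spec R$ be the preimage of $N'$, let $\pi:V\to U$ be as in
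\ref{subsec:lifting}, and put $\kl=(\pi^*L)^{\vee\vee}$. We check the
hypotheses of Proposition \ref{prop:lifting}. This may be done over the
complete local rings of an \'etale cover of $U$. Each of them is of type
$(\IC^2/\Gamma,0)$ for some possibly trivial $\Gamma$. By Lemmas
\ref{lem:basechange} and \ref{lem:duval}, $L$ becomes the pull-back of a
reflexive module on $\IC^2/\Gamma$. So $L|_U$ is MCM, and $\kl$ becomes the
pull-back of a sum of tautological bundles on the minimal resolution. The
identities $R\pi_*\kl=L|_U$ and $R\pi_*\sEnd(\kl)=\End(L)|_U$ are then part of
the McKay correspondence \cite{KV}. We conclude that $\wt R$ has an NCCR.

3. Let $\ell$ be a prime dividing $m$, and let $F$ be a simple representation
of dimension $\alpha/\ell$ with moment $\theta$. Put $g=p(\alpha/\ell)$. Then
$g\geq2$, and $(g,\ell)\neq(2,2)$ because we are in case (C).

Scaling the arrows makes $\wt N$ a cone, on which $t$ has weight two. The
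action map $\Gm\times N_\theta(\alpha)\to\wt N$ of the fibre $t=1$ is \'etale.
By \ref{subsec:local}, a ring of type $(\wt N,[F^{\oplus\ell}])$ is therefore
of type $(N_{g,\ell},0)$. By Lemmas \ref{lem:cone} and \ref{lem:basechange},
some ring of this type has an NCCR. This contradicts Theorem
\ref{thm:onevertex}.
\end{proof}

Kaledin's construction of NCCRs requires a projective resolution, so we treat
arbitrary crepant resolutions separately. The point is that $\beta$ is a
ramified class. For quivers without relations this phenomenon is known, see
\cite{Saltman,BPT}.

\begin{proposition}\label{prop:noCR}---
If $\alpha$ belongs to case (C), no ring of type $(N,0)$ has a crepant
resolution.
\end{proposition}

\begin{proof}
1. Let $W\to\Spec R$ be a crepant resolution of such a ring. Let $Y'\to Y$ be a
projective resolution that is an isomorphism over $Y^s$. A subscript $R$
denotes base change along the regular morphism $\Spec R\to N$. We claim that
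$\beta\in\Br(Y^s_R)$ extends to the regular scheme $Y'_R$.

A prime divisor of $W$ has discrepancy zero over $R$, hence over $Y_R$. As
$Y_R$ is terminal, it is a prime divisor of $Y_R$, and so it meets $Y_R^s$.
Thus $\beta$ is unramified along all prime divisors of $W$. By purity
\cite{Ces1} it extends to every scheme that is \'etale over $W$.

Now let $\ko$ be the local ring of a prime divisor of $Y'_R$. By properness
there is a morphism $\Spec\ko\to W$ compatible with the generic points. Choose
a scheme \'etale over $W$ with a point that lies over the image of the closed
point and has the same residue field. The spectrum of the henselisation of
$\ko$ maps to this scheme, so the residue of $\beta$ at $\ko$ vanishes. A
second application of purity proves the claim.

2. The variety $N^\theta(\alpha_0)$ is non-empty, and it is projective and
$\Gm$-equivariant over the cone $N(\alpha_0)$. So it contains a point $[F]$
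over $0$. The representation $F$ is $\theta$-stable, and
$y=[F^{\oplus m}]\in Y$ lies over $0\in N$. By \ref{subsec:local} we have
$\widehat\ko_{Y,y}\isom\widehat\ko_{N_{g,m},0}$, compatibly with $\beta$, where
$g=p(\alpha_0)\geq2$.

Let $k$ be an algebraic closure of the residue field of $R$, and let $\zeta$ be
a primitive $m$-th root of unity. Over $k((s))((u))$ consider the cyclic
division algebra $\Delta$ with generators $a,b$ and relations
$$a^m=s,\qquad b^m=u,\qquad ba=\zeta ab.$$
Set $A_1=a$ and $A_2=b$, and let all other $A_i$ and all $B_i$ be zero. Over a
splitting field of $\Delta$ this is a simple representation in $\mu^{-1}(0)$.
The reduced trace of every non-empty word in $a,b$ lies in the ideal $(s,u)$ of
$\IC[s,u]$. Since traces generate the invariants, we obtain a local
homomorphism $\widehat\ko_{Y,y}\to\IC[[s,u]]$, and hence a morphism
$\Spec k[[s,u]]\to Y_R$. The induced $k((s))((u))$-point $\eta$ lies in
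$Y_R^s$, and $\beta(\eta)=\pm[\Delta]\neq0$.

The valuation ring $\ko'=k[[s]]+u\,k((s))[[u]]$ of $k((s))((u))$ contains
$k[[s,u]]$. By properness, $\eta$ extends to a morphism $\Spec\ko'\to Y'_R$.
But $\ko'$ is strictly henselian, so step 1 gives $\beta(\eta)=0$, a
contradiction.
\end{proof}

\begin{theorem}\label{thm:quiver}---
For every quiver and every dimension vector $\alpha$ the following are
equivalent:
\begin{enumerate}
\item $\widehat\ko_{N(\alpha),0}$ has an NCCR.
\item $\widehat\ko_{N(\alpha),0}$ has a crepant resolution.
\item $N(\alpha)$ has a projective symplectic resolution.
\item No term of the canonical decomposition of $\alpha$ belongs to case (C).
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (3) and (4) is (Q3), and (3) implies (2) by base change.
Assume (3). By \cite{Kaledin2}, Thm.\ 1.4, the resolution carries a tilting
bundle over an \'etale neighbourhood of $0$. The endomorphism ring of a tilting
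bundle on a projective crepant resolution is an NCCR (\cite{IW2}, section 4).
This gives (1).

Suppose that (4) fails. By (Q2), $N(\alpha)$ is a product
$N(\gamma)\times N''$ with $\gamma$ in case (C). Apply Lemma \ref{lem:cone} to
a point $(0,z)$ with $z$ a smooth point of $N''$. We obtain a regular
homomorphism from $\widehat\ko_{N(\alpha),0}$ to a ring of type
$(N(\gamma),0)$. Both kinds of resolution are preserved by regular base change.
So (1) and (2) fail by Propositions \ref{prop:noNCCR} and \ref{prop:noCR}.
\end{proof}

\section{Resolutions of moduli spaces}\label{sec:moduli}

\begin{proof}[Proof of Theorem A]
The first assertion follows from \ref{subsec:local} and Theorem
\ref{thm:quiver}. If $[E]$ lies in the closure of $M_v^s$, then the local model
has simple representations. So $n\in\Sigma$, and $n$ is its own canonical
decomposition. Let $k=\gcd(n_i)$. If $k=1$, condition (4) of Theorem
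\ref{thm:quiver} holds. If $k\geq2$, then $k$ divides $m$, because
$v=\sum n_iv(E_i)$. Moreover
$$2p(n/k)-2=(m/k)^2\langle v_0,v_0\rangle.$$
Thus $(k,p(n/k))=(2,2)$ would force $m=2$ and $\langle v_0,v_0\rangle=2$. Hence
$n$ belongs to case (C) if $v$ does.
\end{proof}

Theorem B is a consequence of Theorem A and the next lemma, since resolutions
of either kind pass to the complete local rings.

\begin{lemma}---
Let $v=mv_0$ with $\langle v_0,v_0\rangle\geq2$, and let $H$ be an ample
divisor with $M_v^s\neq\emptyset$. Then the closure of $M_v^s$ contains a point
$[F^{\oplus m}]$ with $F$ polystable.
\end{lemma}

\begin{proof}
We use Zowislok's partial resolutions \cite{Zowislok}. It suffices to find an
irreducible moduli space $M'$ of $H$-semistable sheaves that contains $M^s_v$
as an open subset and also contains a point $[E_0^{\oplus m}]$. The image of
this point under $M'\to M_v$ then has the required form.

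1. {\sl Rank zero.} Tensoring with $\ko_X(H)$ preserves stability, so we may
assume that the last component of $v$ is non-zero. Let $A$ be a $v$--general
ample divisor in a chamber whose closure contains $H$. Then $H$-stable sheaves
are $A$-stable, and $A$-semistable sheaves are $H$-semistable (\cite{Zowislok},
Lemma 4.1). The moduli space $M'$ for $A$ has the required properties by
\cite{KLS}, 2.4 and 4.4.

2. {\sl Positive rank.} Let $A$ be $v$--general. An $H$-semistable sheaf $F$ is
called $(H,A)$-semistable if $\mu_A(F')\geq\mu_A(F)$ for all subsheaves $F'$
with the same reduced Hilbert polynomial as $F$. Let $M'$ be the moduli space
of such sheaves with Mukai vector $v$. It contains $M_v^s$. It is irreducible
provided that there is an $(H,A)$-semistable sheaf $E_0$ with $v(E_0)=v_0$
(\cite{Zowislok}, Prop.\ 5.1 and Thm.\ 5.3). It remains to find $E_0$.

For every $C\in\NS(X)_\IQ$ there is a $C$-twisted $H$-semistable sheaf with
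Mukai vector $v_0$. Here subsheaves are compared lexicographically by $\mu_H$
and $(\chi-C\cdot c_1)/\operatorname{rk}$. This is the non-emptiness theorem
for moduli spaces of Bridgeland semistable objects, taken in the large volume
limit; see \cite{BM}, section 6, for K3 surfaces and \cite{MYY,Yoshioka} for
abelian surfaces. Take $C=\epsilon A$ with $\epsilon>0$. As $F$ runs through
the $\mu_H$-semistable sheaves with Mukai vector $v_0$, the saturated
subsheaves of the same slope have only finitely many first Chern classes
(\cite{HL}, Thm.\ 4.C.3, and the Hodge index theorem). So for small $\epsilon$
every $C$-twisted semistable sheaf with Mukai vector $v_0$ is
$(H,A)$-semistable.
\end{proof}

\begin{proof}[Proof of Theorem C]
1. After regrouping the summands, $E$ is a sum of $\ell$ sheaves with Mukai
vector $v/\ell$, for a prime $\ell$. So $[E]$ lies in the image $S$ of the
direct sum morphism $(M_{v/\ell})^\ell\to M_v$. This image is irreducible of
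dimension $2g\ell$, where $2g=\dim M_{v/\ell}$. We have $g\geq2$ and
$(g,\ell)\neq(2,2)$.

Let $F$ be stable with Mukai vector $v/\ell$. The complete local ring $R_0$ of
$M_v$ at $[F^{\oplus\ell}]\in S$ is that of $N_{g,\ell}$ at $0$. In $\Spec R_0$
the locus with stabiliser $\Gm^\ell$ is irreducible, with generic point
$\gothp$, and its closure has dimension $2g\ell$. A general point of $S$ has
this stabiliser. Comparing dimensions, we see that $\gothp$ lies over the
generic point of $S$. So there is a regular homomorphism
$\ko_{M_v,[E]}\to(R_0)_\gothp$. Now apply Lemma \ref{lem:basechange} and
Theorem \ref{thm:onevertex}.

2. Let $E=E'\oplus E''$ with Mukai vectors $m'v_0\neq m''v_0$. The number
$d=m'm''\langle v_0,v_0\rangle$ is even and at least $4$. Up to a smooth
factor, the local model at $[E]$ is the variety $Z$ of \ref{subsec:slice} for
$\ell=2$ and this $d$. Let $x$ be the character $(u',u'')\mapsto u'/u''$ of
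$\Aut(E)=\Gm^2$. By \ref{subsec:window}, the modules $L_j$ attached to the
characters $x^j$ with $-d/2<j\leq d/2$ give an NCCR of
$\widehat\ko_{M_v,[E]}$. We show that some sum of them, in which each one
occurs, is defined over $\ko_{M_v,[E]}$.

Let $\mathcal A\subset\IQ[x^{\pm1}]$ be the $\IQ$-span of the characters at $E$
of those vector bundles on the moduli stack on which the scalars act trivially.
It is a subalgebra. Let $\mathcal V$ be the bundle with fibres $H^0(F(kH))$,
for $k\gg0$. The classes $\mathcal V\tensor\mathcal V^\vee$ and
$(S^2\mathcal V-\Lambda^2\mathcal V)\tensor(\mathcal V^\vee)^{\tensor2}$ show
that $\mathcal A$ contains
$$(m'x+m'')(m'x^{-1}+m'')\quad\text{and}\quad(m'x^2+m'')(m'x^{-1}+m'')^2.$$
The first element gives $\IQ[x+x^{-1}]\subset\mathcal A$. The antisymmetric
part of the second is
$$\tfrac12m'm''(m''-m')(x-x^{-1})(x+x^{-1}-2).$$
Since $m'\neq m''$, it follows that $\mathcal A$ contains every Laurent
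polynomial $f$ with $f'(1)=0$.

As $d\geq4$, there are integers $a_j>0$, for $-d/2<j\leq d/2$, with
$\sum ja_j=0$. After scaling them, $f=\sum a_jx^j$ is the difference of the
characters of two bundles $\mathcal V_1$ and $\mathcal V_2$. Choose an
$\Aut(E)$-equivariant injection $\mathcal V_2|_E\to\mathcal V_1|_E$. Since
taking invariants is exact, it extends to the base change of the stack to
$\Spec\ko_{M_v,[E]}$. That stack has $E$ as its only closed point, so the
cokernel $\mathcal W$ is a vector bundle. Its character is $f$.

Let $L$ be the reflexive hull of the module of invariant sections of
$\mathcal W$. Over the completion, the same extension argument shows that a
bundle is determined by its character at $E$. Hence
$\widehat L\isom\bigoplus L_j^{\oplus a_j}$, which gives an NCCR. Depth and
global dimension do not change under completion, so $L$ gives an NCCR of
$\ko_{M_v,[E]}$. This ring is singular and factorial by \cite{KLS}, 6.1 and
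5.3.
\end{proof}

A {\sl twisted} NCCR of $R$ is a finite $R$-algebra that is MCM, of finite
global dimension, and Azumaya in codimension one \cite{SVdB1}. It has a class
in the Brauer group of the fraction field. If this class is trivial, the
algebra is the endomorphism ring of a reflexive module (\cite{AG}, section 4),
and so it is an NCCR.

\begin{proposition}\label{prop:twisted}---
Let $v$ belong to case (C) and let $H$ be $v$--general. If
$\widehat\ko_{M_v,[E]}$ has a twisted NCCR of class $w\beta$, then
$\gcd(w,n_1,\ldots,n_s)=1$. At a point $[E_0^{\oplus m}]$ the integer $w$ must
therefore be coprime to $m$.
\end{proposition}

\begin{proof}
Suppose that a prime $\ell$ divides $w$ and all $n_i$. Since $H$ is general,
the Ext-quiver has $(e_i,e_j)\leq-2$ for all $i,j$. By (Q1) there is a simple
representation $F\in\mu^{-1}(0)$ of dimension $n/\ell$. The local model of
$N(n)$ at $z=[F^{\oplus\ell}]$ is $N_{g,\ell}$, with $g\geq2$ and
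$(g,\ell)\neq(2,2)$. There $\beta$ is represented by an Azumaya algebra of
degree $\ell$, so $w\beta=0$.

Let $R'$ be the ring of type $(N(n),z)$ constructed in Lemma \ref{lem:cone}.
The $\Gm$-action lifts to the gerbe, so the two pull-backs of $\beta$ along the
action map and the projection agree. Hence the twisted NCCR becomes an NCCR
over $R'$. This contradicts Theorem \ref{thm:onevertex}.
\end{proof}

\begin{remark}---
1) In O'Grady's case $(g,\ell)=(2,2)$ the slice $Z$ is the $A_1$ surface
singularity. The singular locus has codimension two, so Proposition
\ref{prop:basis} does not apply. The modules $L_1$ and $L_{-1}$ are isomorphic,
and the standard resolution is invariant under the monodromy.

2) The first assertion of Theorem A uses only the local description
\ref{subsec:local}. It therefore holds at every point of the varieties
$N_\lambda(\alpha)$ and $N^\theta(\alpha)$, and for the other moduli spaces of
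objects in 2-Calabi--Yau categories treated in \cite{Davison}. For example, the
$\LieGl(m)$-character variety of a closed surface of genus $g$ has local model
$N_{g,m}$ at the trivial representation. So it has no NCCR if $g,m\geq2$ and
$(g,m)\neq(2,2)$.

3) Theorem C decides the existence of an NCCR over the Zariski local ring at a
general point of each component of the singular locus. We do not know the
answer at all deeper points with $\gcd(n_i)=1$.
\end{remark}

\end{document}
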